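\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Berry--Esseen Bound\\ for Multivariate Nonlinear Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Berry--Esseen bound of Shao and Zhang for multivariate nonlinear statistics. Convex sets are described by maxima of affine functions, which reduces the geometry behind the randomized concentration inequality to a few lines of algebra. The only limit theorem used is the one for sums of independent random vectors, on which the original proof also relies. The constant $259$ drops to $73$, and the same argument replaces $d^{1/2}$ by $d^{1/4}$ with no change in the remainder terms.
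\end{abstract}

\section{Introduction}

Consider an $\R^d$-valued statistic $T$ of independent observations $X_1,\dots,X_n$, split into a linear part and a remainder:
\begin{equation}\label{eq:T}
T=W+D,\qquad W=\sum_{i=1}^n\xi_i,\qquad \xi_i=h_i(X_i),
\end{equation}
with measurable $h_i$. The linear part is standardized by
\begin{equation}\label{eq:std}
\E\xi_i=0\quad(1\le i\le n),\qquad \sum_{i=1}^n\E\{\xi_i\xi_i\tp\}=I_d .
\end{equation}
Put $\gamma=\sum_{i=1}^n\E\|\xi_i\|^3$, let $Z\sim N(0,I_d)$, and write $\A$ for the class of convex Borel subsets of $\R^d$. The problem is to bound $|\IP(T\in A)-\IP(Z\in A)|$ uniformly over $A\in\A$.

When $D=0$, Bentkus \cite{Ben05} obtained a bound of order $d^{1/4}\gamma$, and Chen and Fang \cite{CF} obtained $115d^{1/2}\gamma$ from a concentration inequality. Rai\v c \cite[Theorem 1.1]{Rai} showed that, for independent $\xi_i$ satisfying \eqref{eq:std},
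\begin{equation}\label{eq:linear}
\sup_{A\in\A}\bigl|\IP(W\in A)-\IP(Z\in A)\bigr|\le(42d^{1/4}+16)\gamma .
\end{equation}
The recent preprints of Ling \cite{Ling} and Zhilova \cite{Zhi} remove the dependence on $d$ from this coefficient; we shall not need them.

For a general remainder, Chen and Shao \cite{CS} treated the case $d=1$ by a randomized concentration inequality. Shao and Zhang \cite[Theorem 2.1]{SZ} extended their bound to every dimension:
\begin{equation}\label{eq:SZ}
\sup_{A\in\A}\bigl|\IP(T\in A)-\IP(Z\in A)\bigr|\le 259d^{1/2}\gamma+R,
\end{equation}
where
\begin{equation}\label{eq:R}
R=2\E\{\|W\|\Delta\}+2\sum_{i=1}^n\E\{\|\xi_i\|\,|\Delta-\Delta^{(i)}|\},
\end{equation}
$\Delta\ge\|D\|$, and $\Delta^{(i)}$ is a substitute for $\Delta$ that does not involve $X_i$. From \cite{CF} their proof takes the linear bound, a Gaussian shell estimate and a geometric lemma on nearest-point projections. It then compares projections onto random parallel sets of $A$ and distinguishes cases according to the inradius of $A$. Cai, Yang and Zhang \cite{CYZ} recently reached the order $d^{1/4}\gamma$ by Stein's method and a recursive argument. Their bound has an unspecified constant, and it controls the remainder by $L_p$-norms of $D$ and of its replacement differences instead of by $R$.

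Our purpose is to prove \eqref{eq:SZ} without projections. We reduce to polyhedra $A=\{\rho\le0\}$, where $\rho$ is a maximum of affine functions with unit slopes, and use a clipped copy of $\rho$ times a subgradient of $\rho$ as the test function. One computation (Lemma \ref{lem:field}) then covers both the inside and the outside of $A$. This gives a self-contained comparison of $T$ with $W$, and \eqref{eq:SZ} follows from \eqref{eq:linear} by the triangle inequality.

The probabilistic part of the argument is not new. The leave-one-out identity with $\Delta^{(i)}$ comes from \cite{CS,SZ}. Monotone vector fields, truncation at a multiple of $\gamma$, and the variance bound for the truncated second moments come from \cite{CF,SZ}; we only write that bound in matrix form. Shifting the faces of a polyhedron is a classical device, used in \cite{BR} and \cite[Proposition 2.5]{CF}. A ramp function composed with a maximum of affine functions also appears in the boundary estimate of Chernozhukov, Chetverikov, Kato and Koike \cite[Lemma C.1]{CCKK} for independent signs. What we add is the use of such a test function for shells of random width, together with the pointwise inequality of Lemma \ref{lem:field}(iii), which preserves the coefficients $2$ in \eqref{eq:R}.

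We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $r_+=\max\{r,0\}$. Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them.

\section{Main results}\label{sec:main}

Let $\Delta^{(1)},\dots,\Delta^{(n)}$ be real random variables such that
\begin{equation}\label{eq:ind}
\xi_i\text{ is independent of }(W-\xi_i,\Delta^{(i)})\quad\text{for each }1\le i\le n .
\end{equation}
The first theorem contains \eqref{eq:SZ}.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:T}, \eqref{eq:std} and \eqref{eq:ind} hold and that $\Delta\ge\|D\|$. With $R$ as in \eqref{eq:R},
\begin{equation}\label{eq:compare}
\sup_{A\in\A}\bigl|\IP(T\in A)-\IP(W\in A)\bigr|\le15d^{1/2}\gamma+R,
\end{equation}
and consequently
\begin{equation}\label{eq:main}
\sup_{A\in\A}\bigl|\IP(T\in A)-\IP(Z\in A)\bigr|\le73d^{1/2}\gamma+R .
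\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:ind} holds whenever $\Delta^{(i)}$ is a function of $(X_j)_{j\ne i}$ and of auxiliary variables independent of the sample. The statement in \cite{SZ} says only that $\Delta^{(i)}$ is independent of $X_i$, but its proof uses \eqref{eq:ind}, and the statement has to be read in this joint sense. Indeed, let $d=1$, let the $X_i$ be independent symmetric signs, and take
\[
\xi_i=X_i/\sqrt n,\qquad D=-W\I(|W|\le1/2),\qquad \Delta^{(i)}=\Delta=|D| .
\]
Since $\Delta$ is an even function of $(X_1,\dots,X_n)$, it is independent of each single $X_i$. Put $p_n=\IP(|W|\le1/2)=\IP(T=0)$. Then $R\le p_n/2$, so \eqref{eq:SZ} with $A=\{0\}$ would give $p_n\le518n^{-1/2}$. This is impossible for large $n$, because $p_n\to\IP(|Z|\le1/2)>0$.
\end{remark}

\begin{remark}
The proof of \eqref{eq:compare} uses no normal approximation. If it is combined with the bound $115d^{1/2}\gamma$ quoted in \cite{SZ}, instead of with \eqref{eq:linear}, the constant in \eqref{eq:main} becomes $130$, which is still below $259$.
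\end{remark}

Shao and Zhang \cite[Remark 2.2]{SZ} left open whether their bound holds with the order $d^{1/4}$. A Gaussian perimeter estimate and a few more lines show that it does.

\begin{theorem}\label{thm:quarter}
Under the assumptions of Theorem \ref{thm:main},
\[
\sup_{A\in\A}\bigl|\IP(T\in A)-\IP(Z\in A)\bigr|\le(46d^{1/4}+21)\gamma+R .
\]
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

We may assume $\gamma<\infty$. Note that $\gamma>0$ and $\E\|W\|\le d^{1/2}$ by \eqref{eq:std}.

\subsection{A randomized concentration inequality}

Given unit vectors $u_1,\dots,u_m\in\R^d$ and real numbers $b_1,\dots,b_m$, put
\begin{equation}\label{eq:rho}
\rho(x)=\max_{1\le j\le m}\{\ip{u_j,x}-b_j\} .
\end{equation}
Let $u(x)=u_j$, where $j$ is the first index at which the maximum is attained. Then $u$ is Borel measurable, $\|u(x)\|=1$, and
\begin{equation}\label{eq:subgrad}
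\rho(y)\ge\rho(x)+\ip{u(x),y-x}\qquad(x,y\in\R^d).
\end{equation}
In particular, $|\rho(x)-\rho(y)|\le\|x-y\|$. Adding a constant to $\rho$ preserves the form \eqref{eq:rho}.

\begin{proposition}\label{prop:conc}
Let $\xi_1,\dots,\xi_n$ be independent and satisfy \eqref{eq:std}, let $\Delta$ be a nonnegative random variable, and assume \eqref{eq:ind}. For every $\rho$ of the form \eqref{eq:rho}, each of the events
\[
G_+=\{6\gamma\le\rho(W)\le\Delta\},\qquad G_-=\{-\Delta\le\rho(W)\le-6\gamma\}
\]
has probability at most $3\gamma+R$.
\end{proposition}

We first deduce the theorems, and prove the proposition in Subsection \ref{sec:prop}.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:quarter}}

It suffices to treat polyhedra $A=\{\rho\le0\}$ with $\rho$ as in \eqref{eq:rho}. To see this, let $\mu$ be the sum of the laws of $T$, $W$ and $Z$. By inner regularity, each $A\in\A$ is approximated in $\mu$-measure by compact subsets, and hence by their convex hulls, which are compact and lie in $A$. A compact convex set is a countable intersection of closed half-spaces, so it is in turn approximated in $\mu$-measure by finite intersections.

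Fix such a polyhedron $A$. Since $\|T-W\|\le\Delta$,
\begin{equation}\label{eq:close}
|\rho(T)-\rho(W)|\le\Delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:close},
\begin{align*}
\IP(T\in A)-\IP(W\in A)&\le\IP(0\le\rho(W)\le\Delta),\\
\IP(W\in A)-\IP(T\in A)&\le\IP(-\Delta\le\rho(W)\le0).
\end{align*}
Apply Proposition \ref{prop:conc} with $\Delta+6\gamma$ and $\Delta^{(i)}+6\gamma$ in place of $\Delta$ and $\Delta^{(i)}$. This increases $R$ by $12\gamma\E\|W\|$. The first event on the right is then $G_+$ for the function $\rho+6\gamma$, and the second is $G_-$ for $\rho-6\gamma$. Both probabilities are therefore at most
\[
3\gamma+12\gamma\E\|W\|+R\le15d^{1/2}\gamma+R,
\]
which is \eqref{eq:compare}. Adding \eqref{eq:linear} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
Let $A_r=\{\rho\le r\}$, a convex set. By \eqref{eq:close} and Proposition \ref{prop:conc},
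\begin{equation}\label{eq:sandwich}
\begin{aligned}
\IP(T\in A)&\le\IP(\rho(W)\le\Delta)\le\IP(W\in A_{6\gamma})+3\gamma+R,\\
\IP(T\in A)&\ge\IP(\rho(W)\le-\Delta)\ge\IP(W\in A_{-6\gamma})-3\gamma-R .
\end{aligned}
\end{equation}
Rai\v c \cite[Proposition 1.1 and Theorem 1.2]{Rai} proved that, for all $B\in\A$ and $s>0$,
\[
\IP\bigl(Z\in B,\ \dist(Z,B^c)<s\bigr)\le(0.59d^{1/4}+0.21)s .
\]
If $x\in A_r\setminus A_{r-s}$, then by \eqref{eq:subgrad} the ray from $x$ in the direction $u(x)$ leaves $A_r$ at a distance less than $s$. Taking $s=6\gamma$ and $r\in\{0,6\gamma\}$, we get
\[
\bigl|\IP(Z\in A_{\pm6\gamma})-\IP(Z\in A)\bigr|\le(3.54d^{1/4}+1.26)\gamma .
\]
Together with \eqref{eq:sandwich} and with \eqref{eq:linear} for the sets $A_{\pm6\gamma}$, this yields
\[
\bigl|\IP(T\in A)-\IP(Z\in A)\bigr|\le(45.54d^{1/4}+20.26)\gamma+R .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}\label{sec:prop}

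For $a\in\R$ and $t\ge0$, define the vector field
\[
f_{a,t}(x)=\min\{(\rho(x)-a)_+,\,t\}\;u(x).
\]
The next lemma takes the place of the projection lemma \cite[Lemma 4.2]{SZ}.

\begin{lemma}\label{lem:field}
Let $f=f_{a,t}$, $\eps>0$ and $x,y\in\R^d$. Then
\begin{enumerate}
\item[\textup{(i)}] $\|f(x)\|\le t$;
\item[\textup{(ii)}] $\ip{x-y,f(x)-f(y)}\ge0$;
\item[\textup{(iii)}] if $a+2\eps\le\rho(x)\le a+t-\eps$ and $\|x-y\|\le\eps$, then
\[
\ip{x-y,f(x)-f(y)}\ge\ip{u(x),x-y}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Write $f(x)=p\,u(x)$ and $f(y)=q\,u(y)$, so that $p,q\ge0$, and put
\[
\delta=\rho(x)-\rho(y),\qquad s=\ip{u(x),x-y}.
\]
Using \eqref{eq:subgrad} at $y$ and at $x$ gives $\ip{u(y),x-y}\le\delta\le s$. Hence
\begin{equation}\label{eq:key}
\ip{x-y,f(x)-f(y)}\ge ps-q\delta=p(s-\delta)+(p-q)\delta .
\end{equation}
Both terms on the right are nonnegative, the second because $r\mapsto\min\{(r-a)_+,t\}$ is nondecreasing. This proves (ii).

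In case (iii) we have $|s|,|\delta|\le\eps$, so $\rho(x)$ and $\rho(y)$ both lie in $[a,a+t]$. Thus $p-q=\delta$ and $p=\rho(x)-a\ge2\eps\ge s+\delta$. The right side of \eqref{eq:key} is then at least $(s+\delta)(s-\delta)+\delta^2=s^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
We may assume that $\Delta$ and all $\Delta^{(i)}$ take values in a bounded interval $[0,K]$. Indeed, clipping them to $[0,K]$ preserves \eqref{eq:ind} and does not increase $R$, and the resulting events increase to $G_\pm$ as $K\to\infty$.

Put $\eps=2\gamma$. Let $G$ be one of the two events, and for $t\ge0$ define
\[
g_t=f_{a(t),t},\qquad
a(t)=\begin{cases}\eps,&G=G_+,\\ -t-2\eps,&G=G_-.\end{cases}
\]
In both cases
\begin{equation}\label{eq:G}
G=\{a(\Delta)+2\eps\le\rho(W)\le a(\Delta)+\Delta-\eps\}.
\end{equation}
The direction $u(x)$ does not depend on $t$, and the length of $g_t(x)$ is the minimum of two $1$-Lipschitz functions of $t$. Therefore
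\begin{equation}\label{eq:lip}
\|g_t(x)-g_{t'}(x)\|\le|t-t'| .
\end{equation}
We estimate
\[
H=\sum_{i=1}^n\E\ip{\xi_i,\,g_\Delta(W)-g_\Delta(W-\xi_i)}
\]
from both sides.

For the upper bound, \eqref{eq:ind} and $\E\xi_i=0$ give $\E\ip{\xi_i,g_{\Delta^{(i)}}(W-\xi_i)}=0$. By Lemma \ref{lem:field}(i) and \eqref{eq:lip},
\begin{equation}\label{eq:upper}
H=\E\ip{W,g_\Delta(W)}+\sum_{i=1}^n\E\ip{\xi_i,\,g_{\Delta^{(i)}}(W-\xi_i)-g_\Delta(W-\xi_i)}\le\frac R2 .
\end{equation}

For the lower bound, let $U=u(W)$ and $M=\sum_{i=1}^n\xi_i\xi_i\tp\I(\|\xi_i\|\le\eps)$. By \eqref{eq:G} and Lemma \ref{lem:field}(ii)--(iii), applied with $x=W$ and $y=W-\xi_i$,
\[
H\ge\E\{\I(G)\,U\tp MU\}.
\]
By \eqref{eq:std}, every unit vector $v$ satisfies
\[
v\tp(\E M)v\ge1-\sum_{i=1}^n\E\{\|\xi_i\|^2\I(\|\xi_i\|>\eps)\}\ge1-\frac\gamma\eps=\frac12,
\]
so $U\tp MU\ge\frac12-\|M-\E M\|_{\mathrm F}$. The summands of $M$ are independent, whence
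\[
\E\|M-\E M\|_{\mathrm F}^2\le\sum_{i=1}^n\E\{\|\xi_i\|^4\I(\|\xi_i\|\le\eps)\}\le\eps\gamma=2\gamma^2 .
\]
It follows that $H\ge\frac12\IP(G)-\sqrt2\,\gamma$. Comparing with \eqref{eq:upper}, we obtain $\IP(G)\le2\sqrt2\,\gamma+R\le3\gamma+R$.
\end{proof}

\begin{remark}
The fixed direction $u(x)$ is what makes \eqref{eq:lip} immediate for the inner shell. In \cite[Section 4.3]{SZ} the field is built from the projection onto the inner parallel set $A^{-b}$ at depth $b$, and an estimate like \eqref{eq:lip} is used for its dependence on $b$. That estimate can fail at corners: for a planar wedge of half-angle $\theta$, the apex of $A^{-b}$ moves with speed $1/\sin\theta$. The present proof does not depend on it.
\end{remark}

\end{document}
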